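\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{prop}{Proposition}
\begin{document}
\title{Critical Exponents for the Birth of Minor Clusters in Compromise Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how minor opinion clusters are born in the compromise model, where two agents average their opinions if these differ by less than one. For opinions initially uniform on $[-1-\epsilon,1+\epsilon]$, we prove that exactly three clusters form. The outer two have mass asymptotic to $A\epsilon^3$ and lie at $\pm[1+3\epsilon/4+o(\epsilon)]$. A cluster born between two major clusters obeys a different law: its mass is asymptotic to $B\ell^5$, where $2+\ell$ is their separation. We prove this under two regularity conditions at the bifurcation point, and we determine both amplitudes. For the known bifurcation diagram this gives the exponent $5$ at every nucleation after the first, in place of the reported values $3$ and $4$. That application is conditional. For a family of nonuniform initial data the quintic law is proved unconditionally.
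\end{abstract}
\maketitle

\section{Introduction}

When people compromise only with those whose views are close to their own, a population may split into groups that no longer influence one another. Some of these groups are large. Others are tiny, and consist of the few individuals who were left behind while the large groups formed.

The bounded confidence model of Deffuant et al.~\cite{deffuant} describes this process. Ben-Naim, Krapivsky, and Redner \cite{bkr} integrated its rate equation numerically for opinions initially uniform on $[-\Delta,\Delta]$, and found a periodic sequence of bifurcations. At type-1 bifurcations, the first of which is $\Delta=1$, minor clusters appear at $x=\pm1$. At type-2 bifurcations the central cluster splits, and at type-3 bifurcations it is reborn. They reported that the newborn mass vanishes as a power of the distance to the bifurcation point, with exponent $3$ for type 1 and $4$ for type 3, and they gave a heuristic argument for these values.

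Later work has surveyed the diagram \cite{lorenz}, obtained its period from front propagation \cite{scheel}, and extended the rate equation to networks \cite{dub,porter}. On the rigorous side, G\'omez-Serrano, Graham, and Le Boudec \cite{ggl} derived the equation from the particle system, proved convergence to isolated clusters, and gave a sufficient condition for consensus; see also Ref.~\cite{como}. We know of no proof of either exponent, and of no result on the amplitudes.

In this paper we determine the mass and location of a newborn cluster to leading order. We find that the exponent is $2n+1$, where $n$ is the number of major clusters next to the birthplace. The first bifurcation has $n=1$, and there we prove the cubic law with no hypotheses. Every later nucleation in the diagram of Ref.~\cite{bkr} has $n=2$, and for such nucleations we prove a quintic law under explicit conditions.

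The idea that stranded agents stop being absorbed once a major cluster is narrow enough is due to Ref.~\cite{bkr}. An isolated cluster is a one-dimensional inelastic Maxwell gas \cite{bk}. We use its self-similar solution \cite{bal}, the Fourier metric that controls the approach to it \cite{gtw,pt}, and the monotonicity of convex functionals \cite{ggl}. The main new ingredient is a proof that self-similar collapse persists, uniformly in time, when a cluster keeps exchanging agents with its surroundings.

In Sec.~II we state the results. In Sec.~III we analyze the major clusters, and in Sec.~IV we deduce the laws for the minor ones. Open problems are discussed in Sec.~V. The Fourier estimates are in the Appendix.

\section{The Critical Laws}

The opinion density obeys
\begin{equation}\label{rate}
\partial_tP=G-LP,\qquad G(x,t)=4\int_0^{1/2}\!P(x-u,t)P(x+u,t)\,du,\qquad L(x,t)=\int_{x-1}^{x+1}\!P(x',t)\,dx'.
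\end{equation}
Equivalently,
\begin{equation}\label{weak}
\frac{d}{dt}\int\varphi P=\frac12\iint_{|x-x'|<1}\Big[2\varphi\Big(\frac{x+x'}2\Big)-\varphi(x)-\varphi(x')\Big]P(x)P(x').
\end{equation}
A pair makes a nonpositive contribution if $\varphi$ is convex between its members.

Initially $P$ equals a continuous function $f\ge0$ on an interval $[x_-,x_+]$ and vanishes elsewhere. Two initial data are close if their endpoints are close and their functions $f$ are uniformly close. The solution stays supported in $[x_-,x_+]$ and is bounded on bounded time intervals. On such intervals, Gronwall's inequality shows that $P$ depends continuously on the data in $L^1$. Hence $G$ and $L$ do so uniformly, and by Duhamel's formula so do the values of $P$ on $[x_-,x_+]$.

\subsection{The First Bifurcation}

\begin{theorem}\label{first}
Let $P(x,0)=1$ on $[-\Delta,\Delta]$. For $\Delta=1$ the limit $\omega^2=\lim_{t\to\infty}\frac12e^t\int x^2P\,dx$ exists, and $\frac13<\omega^2<\infty$. For $\Delta=1+\epsilon$ with $\epsilon>0$ small, $P$ converges weakly to
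\[
m\,\delta(x+x_\epsilon)+(2\Delta-2m)\,\delta(x)+m\,\delta(x-x_\epsilon),
\]
where, as $\epsilon\to0$,
\begin{equation}
m=\frac{e^2}{3\omega^2}\,\epsilon^3\,[1+o(1)],\qquad x_\epsilon=1+\frac34\epsilon+o(\epsilon).
\end{equation}
\end{theorem}

The argument of Ref.~\cite{bkr} gives the same exponent but places the cluster at $1+\epsilon/2$.

\subsection{Later Bifurcations}

Let $\bar P$ be a solution that converges weakly to finitely many clusters, each labeled major or minor. The major clusters cut the line into \emph{gaps}, two of which are infinite. We call $\bar P$ \emph{regular} if every major cluster, with location $\bar c$ and mass $\bar M$, satisfies two conditions.

\begin{itemize}
\item[(R1)] Every other major cluster is at distance at least $2$. If an adjacent gap contains minor clusters of total mass $\bar m$, then for some $d\in(0,\frac12]$ they are at distance at least $1+d$ from $\bar c$, and $\bar m<\frac3{16}d^2\bar M$.
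\item[(R2)] The cluster narrows as fast as an isolated one:
$\int_{|x-\bar c|\le3/4}(x-\bar c)^2\bar P\,dx=O(e^{-\bar Mt/2})$.
\end{itemize}
For a gap with no minor cluster we set $\bar m=0$ and $d=\frac12$. We shall see that the integral in (R2) is asymptotic to $\bar M\bar\omega^2e^{-\bar Mt/2}$ for some $\bar\omega>0$. We shall also see that for nearby data each major cluster persists, at a location $c$ that depends continuously on the data.

A gap with no minor cluster is \emph{critical} in two cases. The exterior case ($n=1$) is $x_+=\bar c_1+1$, where $\bar c_1$ is the rightmost major cluster, or the mirror image of this. The interior case ($n=2$) is $\bar c_2-\bar c_1=2$. In both cases put $\bar x=\bar c_1+1$. For nearby data define
\[
\ell=x_+-c_1-1\quad(n=1),\qquad \ell=c_2-c_1-2\quad(n=2).
\]

\begin{theorem}\label{main}
Let $\bar P$ be regular, with a critical gap at which $\bar P(\bar x,0)>0$. Then
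\[
\rho=\lim_{t\to\infty}\bar P(\bar x,t)\prod_{i=1}^ne^{\bar M_it/2}
\]
exists and is positive. For data close to those of $\bar P$, the gap is ultimately empty if $\ell\le0$ and holds exactly one cluster if $\ell>0$. As the data tend to those of $\bar P$ with $\ell>0$, the mass and location of this cluster satisfy
\begin{align}
m&=\frac{e^2\rho}{3\,\bar\omega_1^2}\,\ell^3\,[1+o(1)],& x&=c_1+1+\tfrac34\ell+o(\ell) &&(n=1),\\
m&=\frac{e^4\rho}{30\,\bar\omega_1^2\bar\omega_2^2}\,\ell^5\,[1+o(1)],& x&=\tfrac12(c_1+c_2)+o(\ell) &&(n=2).
\end{align}
\end{theorem}

The mechanism is as follows. A major cluster of mass $M$ has width of order $e^{-Mt/4}$. An agent at distance $1+y$ from its center is absorbed at rate $M/2$ until the width falls to $y$. The agent therefore survives with probability of order $y^2$, whatever the value of $M$. Each neighbor supplies one such factor, and survivors come only from an interval of length $\ell$. The value $4$ in Ref.~\cite{bkr} arises from taking this interval to have length of order one.

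In the diagram of Ref.~\cite{bkr}, a type-3 bifurcation opens a gap between two major clusters. So does every type-1 bifurcation after the first, with the central cluster counted as major. Suppose that the solution at such a point is regular, and that $\ell$ crosses zero linearly in $\Delta$, as the argument of Ref.~\cite{bkr} also presumes. Then the exponent is $5$.

We have not proved these suppositions for flat data with $\Delta>1$. Condition (R2) is the collapse rate assumed in Ref.~\cite{bkr}. The bulk values reported there are $\bar M\approx2.155$, $d\approx0.08$, and $\bar m\approx3\times10^{-4}$, and they satisfy the inequality in (R1) by a factor of about eight. In Sec.~IV\,C we give initial data for which the hypotheses of Theorem~\ref{main} with $n=2$ are proved.

\section{The Major Clusters}

Fix a regular solution $\bar P$ and a small number $\delta>0$ that depends only on its final state. We write $A\lesssim B$ for $A\le CB$, with $C$ independent of time and of the data near $\bar P$, and $A\asymp B$ for bounds in both directions. The letter $\kappa$ denotes small positive constants.

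\subsection{Nearly Isolated Clusters}

The \emph{core} of a major cluster is $I=[\bar c-\delta,\bar c+\delta]$. For any solution, let $M(t)$, $c(t)$, and $v(t)$ be the mass, mean, and variance of the core. Put
\[
w(t)=\exp\Big[-\frac14\int_0^tM(s)\,ds\Big],\qquad
J(t)=\iint_{x\in I,\ x'\notin I,\ |x-x'|<1}P(x)P(x').
\]
Let $\Gamma$ denote a gap with the bordering cores removed.

An interaction within $I$ or within $\Gamma$ keeps both agents there. Any other interaction that affects these sets is either counted in $J$ or joins agents on opposite sides of a core. Agents of the latter kind interact with the whole core, so their mass is at most $J/M(t)$. Hence, while $M(t)\ge\bar M/2$, each core and each $\Gamma$ evolves as a closed system, up to an error whose $L^1$ norm is $\lesssim J$ (summed over the bordering cores for $\Gamma$).

The self-similar profile \cite{bal} and its tail are
\[
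h(z)=\frac{2}{\pi(1+z^2)^2},\qquad H(z)=\int_z^\infty h .
\]
The following lemma is proved in the Appendix.

\begin{lemma}\label{fourier}
While $M(t)\ge\bar M/2$,
\begin{equation}\label{drift}
|\dot M|+|\dot c|\lesssim J,\qquad \Big|\frac{d}{dt}\frac{v}{w^2}\Big|\lesssim \frac J{w^2}.
\end{equation}
Suppose also that $v\asymp w^2$ from time $T_0$ on. For $2<p<3$ let $\lambda_p=1-2^{1-p}$, so that $4\lambda_p>p$, and put
\[
D(t)=w(t)^{4\lambda_p}+\int_{T_0}^t\Big[\frac{w(t)}{w(s)}\Big]^{4\lambda_p}J(s)\,ds .
\]
(a) The core mass farther than $y$ from $c(t)$ is $\lesssim(w/y)^3+D/y^p$.

(b) The distribution function of the standardized core differs from that of $h$ by $\lesssim(D/w^p)^{1/(p+1)}$. The difference is also at most $o(1)+C\big(\int_{T_0}^tJ/w^2\big)^{1/3}$ as $t\to\infty$, with $C$ independent of $T_0$.
\end{lemma}

\begin{lemma}\label{ref}
For $\bar P$ we have $\int^\infty J/w^2\,dt<\infty$, and $v/w^2$ has a positive limit.
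\end{lemma}

\begin{proof}
Put $z=x-\bar c$ and $a=\delta/2$. Let $\varphi=\min(z^2,a^2)$ for $|z|\le\frac34$ and $\varphi=0$ otherwise. By (R2), $U=\int\varphi\bar P=O(e^{-\bar Mt/2})$. Let $\tilde M$ be the mass in $|z|\le\frac34$, and $S$ the mass in $\delta<|z|\le\frac34$.

For pairs in $|z|\le\frac34$, write the bracket in \eqref{weak} as $K(z,z')-\frac12[\varphi(z)+\varphi(z')]$. Pairs with $|z|,|z'|>a$ account for $O(U^2)$, whether or not they interact, and all the other pairs do interact. So the second term contributes $-\tilde MU/2+O(U^2)$. If $|z|,|z'|\le a$, then $K=zz'$, which has a nonnegative integral. If $|z'|\le a<|z|$, then $K=K(z,0)+O(|z'|)$. Here $K(z,0)\ge0$, with $K(z,0)=3a^2/2$ for $|z|>\delta$, and the error contributes $O(U^{3/2})$.

Now let one agent have $|z|>\frac34$. The bracket is at least $a^2$ if its partner is in the core. It is at least $-a^2$ if the partner is counted in $S$. By (R1), such a partner has less than $\bar M/9$ of outside mass within reach at late times, so this loss is outweighed by the term $\frac32a^2[\bar M-o(1)]S$ found above. Therefore
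\[
\dot U\ge-\tfrac12\tilde MU+\kappa J-CU^{3/2}.
\]
Integration gives $\int_t^\infty J=O(e^{-\bar Mt/2})$. By \eqref{drift}, $M(t)-\bar M$ and $\tilde M-\bar M$ obey the same bound, and $w\asymp e^{-\bar Mt/4}$. The bounded positive function $\tilde U=e^{\bar Mt/2}U$ thus satisfies
\[
\dot{\tilde U}\ge\kappa e^{\bar Mt/2}J-Ce^{-\bar Mt/4}\tilde U.
\]
Hence $J/w^2$ is integrable and $\liminf\tilde U>0$. By \eqref{drift}, $v/w^2$ converges. Its limit is positive because $U\lesssim v+w^4+J$ and $\liminf J/w^2=0$.
\end{proof}

\subsection{Stability of the Collapse}

We describe the right side of a major cluster; the left side is its mirror image. With $c=c(\infty)$, let $F(y,t)$ be the core mass to the right of $c+y$, and let $N(y,t)$ be the mass in $(\bar c+\delta,c+1+y]$.

\begin{prop}
There is $\eta>0$ such that the following holds for all data close to those of $\bar P$. The limits $M=M(\infty)$, $c=c(\infty)$, and $\omega^2=\lim e^{Mt/2}v>0$ exist and are continuous in the data. Moreover, $w\asymp W:=\omega e^{-Mt/4}$, and
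\begin{equation}\label{stab}
J\lesssim w^{2+\eta},\qquad F(y,t)=MH(y/W)+O(w^\eta),\qquad N(y,t)\lesssim(y+w)^{2+\eta},
\end{equation}
the second uniformly in $y$ and the third for $0\le y\le2\delta$. In a critical gap, for any $\beta>0$ and all sufficiently close data,
\begin{equation}\label{dens}
P(c+1+y,t)\lesssim e^{\beta t}\,[\max(y,0)+w]^2 .
\end{equation}
This holds for $0\le y\le2\delta$ if the gap is exterior, and for $-\frac12\le y\le2\delta$ if it is interior.
\end{prop}

\begin{proof}
\emph{Step 1: the bootstrap assumption.} Choose $\sigma\ll\delta^2$, then a small $\theta>0$, and then $T_0$ so large that $\int_{T_0}^\infty J/w^2<\theta$ for $\bar P$. Suppose that a nearby solution satisfies
\begin{equation}\label{boot}
\int_{T_0}^{t_*}J/w^2\,dt\le2\theta
\end{equation}
for every major cluster. Define $F$ and $N$ with $c_*=c(t_*)$ in place of $c$. We shall prove that $J\lesssim w^\gamma$ on $[T_0,t_*]$ for some $\gamma>2$, uniformly in $t_*$.

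Take $\theta$ small, $T_0$ large, and the data close. By \eqref{drift} and Lemma~\ref{ref}, on $[T_0,t_*]$ we have
\[
|M(t)-\bar M|\le\sigma,\qquad |c(t)-\bar c|\le\sigma,\qquad |c(t)-c_*|\lesssim w^2,\qquad v\asymp w^2,
\]
and $\Gamma$ has mass at most $\bar m+\sigma$. Furthermore,
\begin{equation}\label{small}
\text{the part of $\Gamma$ within $1+d-\delta$ of $\bar c$ has mass at most $\sigma$.}
\end{equation}
Indeed, $\int_\Gamma(\bar c+1+d-x)_+P$ tends to zero for $\bar P$, and by convexity it can increase by at most $C\int J$. The same argument makes the mass in \eqref{small} as small as we wish for later times and closer data.

Put $r=tw$ and $Z=(-\infty,c_*+1-r]$. After a fixed time $T_1$, the function $r$ is decreasing and smaller than $\sigma$, and Lemma~\ref{fourier}(b) gives
\begin{equation}\label{half}
F(y,t)\ge\tfrac12M(t)-\sigma\qquad\text{for }y\le w/t .
\end{equation}
By Chebyshev's inequality, we may also assume that the set $|x-c_*|<r$ has mass at least $\bar M-2\sigma$. Every agent of $\Gamma\cap Z$ interacts with this whole set, so $\Gamma\cap Z$ has mass $\lesssim J$. Times before $T_1$ affect only the constants.

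\emph{Step 2: a crude density bound.} We claim that
\begin{equation}\label{crude}
P\lesssim e^{bt},\qquad b=4\bar m+40\sigma,
\end{equation}
on an interval $R$ containing $[c_*+1-3\delta,\,c_*+\frac32+2\delta]$.

If the gap is longer than $2$, let $R$ consist of its points at distance at least $\frac12+\delta$ from the bordering major clusters. This interval has length at least $1$. For $x\in R$, both points $x\pm u$ in \eqref{rate} lie in $\Gamma$, and the one on the side of the middle of $R$ (of infinity, for an infinite gap) lies in $R$. So $G\le4(\bar m+\sigma)\sup_RP$, which proves the claim.

If the gap has length $2$, measure $x$ from its midpoint and take $R=[-0.6,0.6]$. A pair containing a core agent contributes only where $|x|\ge\frac12-\delta$, and its other member lies in $[-0.3,0.3]$. In every other pair, one member lies in $R$ and the other in a set of mass at most $2\sigma$. For $0.3<|x|\le0.6$ we have $L\ge\bar M-\sigma$, where $\bar M$ belongs to the nearer cluster. Hence the function equal to $Ce^{bt}$ on $|x|\le0.3$ and to $5Ce^{bt}$ on the rest of $R$ is a supersolution.

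\emph{Step 3: the density at the edge of the interaction range.} For $0\le y\le2\delta$, let $Y(y,t)$ be the supremum of $P$ on $[c_*+1-3\delta,\,c_*+1+y]$. On this interval $L\ge F(y,t)$. By \eqref{crude}, the part of $G$ coming from pairs whose left member is in $Z$ satisfies
\begin{equation}\label{GZ}
G_Z\lesssim e^{bt}J .
\end{equation}
In the other pairs, the left member lies in the same interval and the right member lies in the set \eqref{small}. They contribute at most $4\sigma Y$.

Let $t_y$ be the first time $t\ge T_1$ at which $w/t\le y$, and let $t'=\min(t,t_y)$. Duhamel's formula, \eqref{half}, and Gronwall's inequality give
\[
Y(y,t)\lesssim e^{(b+5\sigma)t}\,w(t')^2\Big[1+\int_{T_1}^tJ/w^2\Big].
\]
Since $w(t')\le w(t)+ty$, we obtain
\begin{equation}\label{Y}
Y(y,t)\lesssim e^{\beta t}(y+w)^2,\qquad\beta=b+6\sigma .
\end{equation}

\emph{Step 4: the mass at the edge.} By (R1), $4\bar m<\frac3{16}\bar M$. So for small $\sigma$ we have $\beta<(\bar M-\sigma)/5$, and hence $e^{\beta t}\lesssim r^{-4/5}$. Let $N^+(y,t)$ be the mass in $(c_*+1-r,\,c_*+1+y]$. We claim that
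\begin{equation}\label{N}
N^+(y,t)\lesssim(y+r)^{11/5},\qquad0\le y\le2\delta .
\end{equation}
For $y\le r$ this follows from \eqref{Y}, and for $y\ge\delta$ it is trivial. Otherwise let $s\le t$ be the first time from $T_1$ on at which $r\le y$, and consider
\[
Q=\int_{x\notin Z}(c_*+1+2y-x)_+P\,dx\ \ge\ yN^+ .
\]
By \eqref{Y}, $Q(s)\lesssim e^{\beta s}y^4$. Pairs outside $Z$ decrease $Q$ by convexity, and so does the growth of $Z$. By \eqref{GZ} and \eqref{boot}, the remaining pairs add at most
\[
Cy^2\int_s^te^{b\tau}J\,d\tau\lesssim y^2e^{bs}w(s)^2\le e^{\beta s}y^4.
\]
Since $e^{\beta s}\lesssim y^{-4/5}$, the claim follows.

Let $\Phi$ be the rate of interactions between the core and the agents to the right of $Z$. Then $\Phi\le\int F\,dN^+$, and $F$ vanishes for $y>2\delta$. Take $2<p<11/5$ and any $y_1\in(0,\delta)$. Summing Lemma~\ref{fourier}(a) over dyadic ranges of $y$ and using \eqref{N}, we find
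\begin{equation}\label{Phi}
\Phi\lesssim r^{11/5}+D\,\big[y_1^{11/5-p}+y_1^{-p}N^+(2\delta,t)\big].
\end{equation}

\emph{Step 5: agents within reach of the core.} With $z=x-\bar c$, let $u_a(z)=(z^2-a^2)_+$ for $z\ge0$ and $u_a=0$ for $z<0$. Put
\[
\psi=u_{d/2}+\delta\,u_{\delta/2},\qquad\Psi=\int_Z\psi P.
\]
The function $\psi$ is convex and at most $1+\delta$ on $Z$, and $\Psi$ controls the mass of $\Gamma\cap Z$. We apply \eqref{weak} to $\psi$ restricted to $Z$.

All pairs inside $Z$ decrease $\Psi$. We keep only those with one member in $|x-c_*|<r$. A pair with exactly one member in $Z$ contributes at most $2(1+\delta)$, and contributes positively only if its midpoint is in $Z$. If that member is in the core, the pair is counted in $\Phi$. Otherwise, by \eqref{small}, its possible partners have mass at most $\sigma+(\bar m+\sigma)\mathbf 1_{z>d-\delta}$. Finally, the moving endpoint of $Z$ adds $\lesssim rY(0,t)\lesssim r^{11/5}$. Thus $\dot\Psi\le\int_Z\Lambda P+C(\Phi+r^{11/5})$, where
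\[
\Lambda=(\bar M-2\sigma)\big[2\psi(\tfrac z2+\sigma)-\psi(z)\big]+2(1+\delta)\big[\sigma\mathbf 1_{z>\delta}+(\bar m+\sigma)\mathbf 1_{z>d-\delta}\big].
\]
Now use the identity
\[
2u_a(z/2)-u_a(z)=-\tfrac12u_a(z)-\tfrac12\min[u_a(z),3a^2].
\]
For $a=d/2$ and $z>d-\delta$, the minimum is at least $\frac34d^2-2d\delta$. By (R1), for small $\delta$,
\[
\tfrac12\bar M(\tfrac34d^2-2d\delta)>2(1+\delta)\bar m.
\]
Hence, at $\sigma=0$, we have $\Lambda\le-(\frac12+\kappa)\bar M\psi$ on $Z$. For small $\sigma>0$ this changes by $O(\sigma)\psi$. Indeed, $\psi$ is bounded below for $z\ge3\delta/4$, while $\Lambda=-(\bar M-2\sigma)\psi$ for smaller $z$. So there is $\lambda>\frac12$, independent of $\sigma$, such that
\begin{equation}\label{Psi}
\dot\Psi\le-\lambda M(t)\Psi+C(\Phi+r^{11/5}).
\end{equation}

\emph{Step 6: closing the estimates.} Choose $p$ and $\gamma$ with
\[
2<p<\gamma<\min(11/5,\,4\lambda,\,4\lambda_p),
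\]
and let $X=\sup_{[T_0,t_*]}J/w^\gamma$. Then $D\lesssim(1+X)w^\gamma$. Given $\epsilon'>0$, choose $y_1$ small. Then use the remark after \eqref{small} to make the bracket in \eqref{Phi} smaller than $\epsilon'$ after a fixed time $T_2$. We have $J\lesssim\Psi+\Phi$, summed over both sides of the cluster. So \eqref{Phi} and \eqref{Psi} give
\[
X\le C(T_2)+C\epsilon'X,
\]
where the last constant does not depend on $\epsilon'$ or $T_2$. Therefore $X\lesssim1$.

It follows that the part of the integral \eqref{boot} beyond some fixed time is less than $\theta/2$. For close data, the part before that time is less than $3\theta/2$. Equality in \eqref{boot} is thus never reached, and all the estimates hold with $t_*=\infty$ and $c_*=c$.

By \eqref{drift}, the quantities $M(t)$, $c(t)$, $v/w^2$, and $we^{Mt/4}$ converge at a uniform exponential rate, so their limits are continuous in the data. The estimate for $F$ in \eqref{stab} follows from Lemma~\ref{fourier}(b) and $D\lesssim w^\gamma$. The estimate for $N$ follows from \eqref{N} and the bound on the mass of $\Gamma\cap Z$. The exponent $\eta$ does not depend on $\sigma$.

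In a critical gap $\bar m=0$, so $\beta=46\sigma$ is arbitrarily small, and \eqref{Y} gives \eqref{dens} for $y\ge-3\delta$. It remains to treat $-\frac12\le y\le-3\delta$ in an interior gap. There $L\ge\bar M-\sigma$. A core agent at $c+z$ contributes to $G$ only with a partner at $c+1+y'$, where $-3\delta\le y'\le z$. By \eqref{Y} and $v\lesssim w^2$, these pairs contribute $\lesssim e^{\beta t}w^2$. The other pairs have their left member in $\Gamma\cap Z$ and their right member in $R$, and contribute $\lesssim e^{bt}J$. Duhamel's formula gives $P\lesssim e^{\beta t}w^2$.
\end{proof}

\section{The Minor Clusters}

We now prove the theorems. The index $i=1,\dots,n$ labels the major clusters that border a critical gap. Quantities with $i=2$ refer to the left side of that cluster, and are omitted when $n=1$.

\subsection{Cluster Masses}

If $\ell\le0$, the mass of $\Gamma$ is at most $\sum_iN_i(0,t)$, which tends to zero. So let $\ell>0$, and let $\mathcal K=[c_1+1,\,c_1+1+\ell]$. For $x\in\mathcal K$, put $y_1=x-c_1-1$ and $y_2=\ell-y_1$.

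By \eqref{stab}, the mass of $\Gamma\setminus\mathcal K$ is $\lesssim\sum_iw_i^{2+\eta}$, and the mass of $\mathcal K$ is $\lesssim(\ell+w_1)^{2+\eta}$. The loss rate on $\mathcal K$ is therefore
\begin{equation}\label{loss}
L(x,t)=\sum_iM_iH(y_i/W_i)+O(e^{-\kappa t}+\ell^2).
\end{equation}
The gain rate is at most $4N_1(\ell,t)\sup_{[x,x+1/2]}P$. We bound the supremum by \eqref{dens} for cluster 2 if $n=2$, and by \eqref{crude} if $n=1$. This gives
\begin{equation}\label{gain}
G(x,t)\lesssim e^{\beta t}(\ell+w_1)^\eta\prod_i(\ell+w_i)^2 .
\end{equation}
Put $t_1=k\ln(1/\ell)$ with $k=17/\min_i\bar M_i$, so that $w_i(t_1)\lesssim\ell^4$. Fix $\beta<\min(\eta/k,\,\eta\bar M_1/8)$.

Estimates \eqref{loss} and \eqref{gain} also hold for $\bar P$ at $\bar x$, with $\ell=y_i=0$. Since $H(0)=\frac12$, they show that the limit $\rho$ exists. It is positive because $\bar P(\bar x,0)>0$.

The survival factor due to one cluster is
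\[
E(y,t)=\exp\Big[-\int_0^tMH\big(y/W(s)\big)\,ds\Big]=\exp\Big[-4\int_{y/\omega}^{y/W(t)}H(z)\,\frac{dz}z\Big].
\]
We have $H=\frac12-O(z)$ near zero and $H=O(z^{-3})$ at infinity. Hence $E\asymp(y+W)^2$ for $0\le y\le1$. Integrating by parts and using $\int_0^\infty h(z)\ln z\,dz=-\frac12$, we get
\begin{equation}\label{E}
E(y,t)=(ey/\omega)^2\,[1+o(1)]\qquad\text{as }y\to0\text{ and }W(t)/y\to0 .
\end{equation}

Fix a large $T$. By \eqref{loss}, for $T\le s\le t_1$,
\[
\exp\Big[-\int_s^{t_1}L\Big]=e^{O(e^{-\kappa s}+\ell^2t_1)}\prod_i\frac{E_i(y_i,t_1)}{E_i(y_i,s)}\ \lesssim\ \prod_i\frac{\ell^2}{[\ell+w_i(s)]^2}.
\]
Apply Duhamel's formula on $[T,t_1]$. By \eqref{gain}, the gain term adds to $P(x,t_1)$ at most
\[
C\ell^{2n}\int_T^{t_1}e^{\beta s}(\ell+w_1)^\eta\,ds\lesssim\ell^{2n}\big[e^{-\kappa T}+\ell^{\,\eta-\beta k}\big].
\]
As the data tend to those of $\bar P$, we have $\ell\to0$, $P(x,T)\to\bar P(\bar x,T)$, and $E_i(y_i,T)\to e^{-\bar M_iT/2}$. Using \eqref{E} and then letting $T\to\infty$, we obtain
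\begin{equation}\label{profile}
P(x,t_1)=\ell^{2n}\Big[\rho\prod_i\Big(\frac{e\,y_i}{\bar\omega_i\,\ell}\Big)^2+o(1)\Big].
\end{equation}
This is uniform on $\mathcal K$, because the bound $E\lesssim(y+W)^2$ covers the points where some $y_i/\ell$ is small.

At time $t_1$ the set $\Gamma\setminus\mathcal K$ has mass $O(\ell^8)$. Afterwards the mass of $\Gamma$ changes by at most $C\sum_i\int_{t_1}^\infty J_i=O(\ell^8)$. To leading order, the final mass is therefore the integral of \eqref{profile}. The values $\int_0^1\xi^2d\xi=\frac13$ and $\int_0^1\xi^2(1-\xi)^2d\xi=\frac1{30}$ give the masses in Theorem~\ref{main}.

\subsection{Cluster Locations}

The first moment of $\Gamma$ also changes by only $O(\ell^8)$ after $t_1$. Its final mean is thus the mean of \eqref{profile}, up to $o(\ell)$. The mean of $y_1/\ell$ is $\frac34$ for $n=1$ and $\frac12$ for $n=2$.

Finally, all agents in $\mathcal K$ interact with one another, while $J_i$ and the mass of $\Gamma\setminus\mathcal K$ tend to zero. By \eqref{weak}, the centered second moment of $\Gamma$ obeys $\dot V_\Gamma=-\frac12mV_\Gamma+o(1)$ as $t\to\infty$. Since $m>0$, it tends to zero, and a single cluster forms. This proves Theorem~\ref{main}.

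\subsection{Regular Solutions}

\emph{Flat data.} To prove Theorem~\ref{first}, take $\Delta=1$ and put $V=\int x^2P$. By \eqref{weak},
\begin{equation}\label{V}
\dot V=-\frac14\iint_{|x-x'|<1}(x-x')^2PP=-V+\frac14\iint_{|x-x'|\ge1}(x-x')^2PP .
\end{equation}

We first show that $V$ decays exponentially. By symmetry the right half of the population has unit mass. Let $u$ be its mean and $s^2$ its variance, so that $V=2(u^2+s^2)$. As $|x|$ is convex, $u$ is nonincreasing. Also $u(0)=\frac12$ and $\dot u(0)<0$, so $u\le\frac12-a$ for $t\ge1$ and some $a>0$. Pairs on the same side of the origin contribute $s^2$ to $-\dot V$, and $s^2\gtrsim V$ if $s\ge au/2$. Otherwise, three quarters of each half lies within $au$ of $\pm u$. The distances between these two groups lie between $2u(1-a)$ and $1$, so they contribute $\gtrsim u^2\gtrsim V$. In either case $\dot V\le-\kappa V$.

For $x\in[\frac34,1]$ we have $L\ge1$. Both members of a pair contributing to $G(x)$ lie in $[\frac12,1]$, so $G\lesssim V\sup_{[3/4,1]}P$. Since $V$ is integrable, $\sup_{[3/4,1]}P\lesssim e^{-t}$.

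Now consider a pair with $|x-x'|\ge1$. Either both members are at least $\frac14$ from the origin, or one has $|x'|<\frac14$ and the other lies within $|x'|$ of an endpoint. The last integral in \eqref{V} is therefore $\lesssim V^2+e^{-t}V^{1/2}$, and
\[
0\le\frac d{dt}(e^tV)\lesssim V\cdot e^tV+V^{1/2}.
\]
So $e^tV$ increases from $\frac23$ to a finite limit $2\omega^2>\frac23$.

The solution at $\Delta=1$ is thus regular, with one major cluster of mass $2$ and two exterior critical gaps. Since $G(1,t)=0$ and $L(1,t)=1$, we have $\rho=1$. For $\Delta=1+\epsilon$, symmetry gives $c=0$ and $\ell=\epsilon$. Theorem~\ref{first} now follows from Theorem~\ref{main}.

\emph{An interior gap.} On $[-\frac32,\frac32]$, take an even continuous $f$ made of two bumps, supported in $\pm[\frac34,\frac54]$ and with means $\pm1$. The bumps never interact, so this solution is regular. Shift them outward by $s\in[-s_0,s_0]$ and add a positive constant to $f$. Take $s_0$ small and the constant much smaller still.

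By the Proposition, $\ell(s)$ is continuous and $\ell(-s_0)<0<\ell(s_0)$. Let $s_c$ be its largest zero. At $s_c$, the estimates \eqref{stab} show that all three gaps empty out and that (R2) holds. This solution is regular, and its initial density is positive at $\bar x=0$. Hence the quintic law holds as $s\downarrow s_c$, with no unverified hypothesis.

\section{Discussion}

The exponent of a newborn cluster is fixed by the number of its major neighbors and does not depend on their masses. Just before it contracts, the cluster has the universal profile \eqref{profile}, proportional to $y^2$ at the boundary of opinion space and to $y^2(\ell-y)^2$ in the interior.

On a grid with a site at the center of the gap, the factor $\ell$ that measures the length of $\mathcal K$ is lost once $\ell$ is comparable to the mesh. This may be why the numerical exponent in Ref.~\cite{bkr} was close to $4$, although we have not tested this explanation.

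Several questions remain open. For flat data beyond the first bifurcation, one would like to prove regularity and the linear crossing of $\ell$. Our method does not address type-2 bifurcations or the periodicity of the diagram. For partial compromise, where each agent moves a fraction $\mu$ of the way toward the other, the width of a cluster decays at rate $\mu(1-\mu)M$. The mechanism of Sec.~II then suggests the exponent $1+n/[2\mu(1-\mu)]$, which we have proved only for $\mu=\frac12$.

\appendix
\section{Fourier Estimates for a Core}

We prove Lemma~\ref{fourier} by adding a source term to the method of Refs.~\cite{gtw,pt}. The core density obeys the equation with no threshold, plus an error $\mathcal E$ supported in $I$ with $\|\mathcal E\|_1\lesssim J$. Put $z=x-c(t)$ and $M=M(t)$. Then $\dot M=\int\mathcal E$ and $M\dot c=\int z\,\mathcal E$.

The characteristic function $\chi(k,t)=M^{-1}\int_Ie^{-ikz}P\,dx$ satisfies
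\[
\partial_t\chi=M[\chi(k/2)^2-\chi(k)]+\frac1M\int(e^{-ikz}-1+ikz)\,\mathcal E\,dx+\Big(ik\dot c-\frac{\dot M}M\Big)(\chi-1).
\]
For any $s\in[2,3]$, the last two terms together equal $-\frac12qk^2+O(J|k|^s)$, where
\[
q=\frac1M\Big(\int z^2\mathcal E-\dot Mv\Big)=O(J).
\]
Comparing terms of order $k^2$ gives $\dot v=-\frac12Mv+q$. This proves \eqref{drift}.

The profile $h$, scaled to variance $v$, has characteristic function $\chi_*=(1+|k|\sqrt v)\,e^{-|k|\sqrt v}$. Differentiation gives
\[
\partial_t\chi_*=M[\chi_*(k/2)^2-\chi_*(k)]-\tfrac12qk^2e^{-|k|\sqrt v}.
\]
The last term is again $-\frac12qk^2+O(J|k|^s)$. Since $|\chi|,|\chi_*|\le1$, the difference $\Xi=|\chi-\chi_*|$ obeys
\[
\partial_t\Xi(k)\le M[2\,\Xi(k/2)-\Xi(k)]+CJ|k|^s .
\]
The two laws have the same mean and variance, so $\Xi(k,T_0)\lesssim|k|^p$. The operator in brackets multiplies $|k|^s$ by $-\lambda_s$, where $\lambda_s=1-2^{1-s}$. Iterating Duhamel's formula, we obtain
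\begin{equation}\label{Xi}
\Xi(k,t)\le C(T_0)\,w^{4\lambda_p}|k|^p+C|k|^s\int_{T_0}^t\Big[\frac{w(t)}{w(\tau)}\Big]^{4\lambda_s}J(\tau)\,d\tau .
\end{equation}

For $s=p$ this reads $\Xi\lesssim D|k|^p$. Let $\zeta$ be a smooth function with values in $[0,1]$, equal to $1$ on $[-\frac12,\frac12]$ and to $0$ outside $[-1,1]$. By Parseval's identity, the averages of $1-\zeta(z/y)$ under the two laws differ by $\lesssim D/y^p$. Since $H(z)=O(z^{-3})$, this proves (a).

For (b) we use the smoothing inequality \cite{feller}. If two laws have characteristic functions $\chi_1,\chi_2$, and the second has density at most $1$, then for every $R>0$ their distribution functions differ by at most
\[
\frac1\pi\int_{-R}^R\frac{|\chi_1-\chi_2|}{|k|}\,dk+\frac{24}{\pi R}.
\]
Rescale $k$ by $\sqrt v\asymp w$ and optimize over $R$. The case $s=p$ of \eqref{Xi} gives the first bound in (b). The case $s=2$ gives the second, because $4\lambda_2=2$ and $w^{4\lambda_p-p}\to0$.

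\end{document}
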